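# The borderline case of one-scale ε-regularity for the 3D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known one-scale ε-regularity criteria require the velocity to be small in $L^s_tL^q_x$ with $2/s+3/q<2$. We prove criteria on the line $2/s+3/q=2$, with no smallness of the pressure. Smallness in $L^1_tL^\infty_x$, in $L^{s,1}_tL^{q,\infty}_x$, or in $L^{5/2,1}_{t,x}$ is enough. We also show that the line cannot be crossed. Whenever $2/s+3/q>2$, there are smooth local solutions, arbitrarily small in $L^s_tL^q_x$, that become unbounded at an interior point.

## 1. Introduction

We consider
$$\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0, \tag{1.1}$$
and write $Q_r=B_r\times(-r^2,0)$ and $\omega=\operatorname{curl}u$. A distributional solution is *suitable* in an open set if locally $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{3/2}$, and if
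$$\partial_t|u|^2-\Delta|u|^2+2|\nabla u|^2+\operatorname{div}\big((|u|^2+2p)u\big)\le0$$
in distributions.

### Previous results

Caffarelli, Kohn and Nirenberg [3] and Lin [16] showed that $u$ is bounded in $Q_{1/2}$ if $\iint_{Q_1}(|u|^3+|p|^{3/2})$ is small. The hypothesis has since been weakened as follows.

* Guevara and Phuc [10] require smallness of $|u|^2$ and $p$ in $L^{2/(2-\sigma)}_tL^{-\sigma,2}_x$, where $0\le\sigma\le1$. Here $L^{-\sigma,2}$ is the dual of the space of $\dot H^\sigma$ functions supported in $\overline{B_1}$. This lowers the velocity exponent from $3$ to $20/7$.
* He, Wang and Zhou [12] require smallness of $\|u\|_{L^s_tL^q_x}+\|p\|_{L^1}$ with $2/s+3/q<2$. See also Dong and Wang [5], and [22] for Lorentz variants.
* Wang, Wu and Zhou [23] removed the pressure for $s=q>5/2$. Kwon [14] removed it for $s,q>2$ with $2/s+3/q<2$. Both allow distributional pressures.

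To my knowledge, the open range $2/s+3/q<2$ has not been improved (compare the recent account in [17]), and it was not known whether it could be. The criteria of Gustafson, Kang and Tsai [11] reach $2/s+3/q=2$, but require smallness at all small scales.

### New results

Fix a radial mollifier $\varrho\ge0$ supported in $B_1$. Write $f_\ell=\varrho_\ell*f$ for mollification in $x$ at scale $\ell$. Set
$$[f]_{-a}=\sup_{0<\ell<1}\ell^a\|f_\ell\|_{L^\infty(B_{1-\ell})},$$
which is a local $B^{-a}_{\infty,\infty}$ norm. We normalize Lorentz norms by $\|f\|_{L^{s,1}}=\int_0^\infty|\{|f|>\lambda\}|^{1/s}d\lambda$.

**Theorem A.** *Let $\mathcal N(u)$ be any one of the following quantities.*

* (a) $\displaystyle\int_{-1}^0\|u(t)\|_{L^\infty(B_1)}\,dt$.
* (b) $\|u\|_{L^{s,1}(-1,0;\,L^{q,\infty}(B_1))}$, *where $1<s<\infty$ and $2/s+3/q=2$.*
* (c) $\|u\|_{L^{5/2,1}(Q_1)}$.
* (d) $\|g\log^\beta(e+g)\|_{L^s(-1,0)}$, *where $g(t)=[u(t)]_{-a}$, $1<s<\infty$, $2/s+a=2$ and $\beta>1$.*

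*There is $\varepsilon>0$, depending only on the exponents and on $\varrho$, such that every suitable weak solution in $Q_1$ with $\mathcal N(u)\le\varepsilon$ satisfies $|u-u_{1/4}|\le1$ a.e. in $Q_{1/2}$. In particular,*
$$|u(x,t)|\le1+C\|u(t)\|_{L^1(B_1)}\quad\text{a.e. in }Q_{1/2}. \tag{1.2}$$

Thus $u\in L^\infty(Q_{1/2})$ when $u$ has finite energy in $Q_1$, as is assumed in [10, 12]. The solutions $u=c(t)$, $p=-c'(t)\cdot x$ show that the last term of (1.2) is needed.

Here are three consequences, none of which requires smallness of $p$.

1. Smallness in $L^s_tL^q_x$ suffices for every pair with $2/s+3/q<2$. This follows from (a), (b) and Hölder's inequality in time.

2. Smallness of $\iint_{Q_1}|u|^{5/2}\log^\gamma(e+|u|)$ suffices if $\gamma>3/2$. Indeed, with $m(\lambda)=|\{|u|>\lambda\}|$ and any $\lambda_0>0$,
$$\|u\|_{L^{5/2,1}}\le C\lambda_0+\Big(\int_0^\infty m(\lambda)\lambda^{3/2}\log^\gamma(e+\lambda)\,d\lambda\Big)^{2/5}\Big(\int_{\lambda_0}^\infty\frac{d\lambda}{\lambda\log^{2\gamma/3}(e+\lambda)}\Big)^{3/5}.$$

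3. In the Guevara–Phuc criterion, the time exponent $2/(2-\sigma)$ may be lowered to any number above $4/(5-2\sigma)$. Indeed, $|u_\ell|^2\le\varrho_\ell*|u|^2\le C\ell^{-3/2-\sigma}\||u|^2\|_{L^{-\sigma,2}}$, so (d) applies with $a=3/4+\sigma/2$.

The second theorem shows that the line $2/s+3/q=2$, and in particular the exponent $5/2$, is the true threshold.

**Theorem B.** *Let $1\le s,q\le\infty$ with $2/s+3/q>2$, and let $1\le m<5/4$. Let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Psi(0)=0$ and $\Psi(\lambda)=o(\lambda^{5/2})$ as $\lambda\to\infty$. For every $\varepsilon>0$ there is a solution of (1.1), smooth on $\overline{B_1}\times(-\infty,0)$ and zero for $t\le-1/2$, such that*
$$\|u\|_{L^s_tL^q_x(Q_1)}+\|u\|_{L^\infty_tL^1_x(Q_1)}+\|p\|_{L^m(Q_1)}+\iint_{Q_1}\Psi(|u|)\le\varepsilon,$$
*but $u$ is unbounded in $Q_r$ for every $r\in(0,1)$.*

The translates $u(x,t-\tau)$, $\tau>0$, are smooth on $\overline{Q_1}$ and satisfy the same smallness condition. Their suprema over $Q_{1/2}$ tend to infinity as $\tau\to0$. So beyond the line no uniform interior bound holds, even for smooth solutions with small pressure.

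**What is not claimed.** The solution in Theorem B is generated by a force acting outside $\overline{B_1}$, and it is not claimed to have bounded energy up to $t=0$. Within the finite-energy class, Theorem B disproves the uniform estimate and does not produce a singularity. On the line itself, the plain Lebesgue norms with $s>1$, including $L^{5/2}(Q_1)$, remain undecided.

### Method

The known proofs bound the energy flux by a power of the energy smaller than one. On the line this power equals one, and the usual iteration fails. We instead estimate the width $h_j$ of a layer across which the energy drops from $2^j$ to $2^{j-1}$, and prove that $\sum_j h_j$ is small. To remove the pressure we measure energy modulo gradients, using Wolf's projection [24].

For Theorem B we fire a sequence of small, fast vortex rings. A virial inequality shows that their energy travels a long distance before it dissipates.

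## 2. Energy modulo gradients

Let $B$ be a ball of radius $R$ and let $1<m<\infty$. Define
$$N_m(f;B)=\inf_{H\in W^{1,m}(B)}\|f-\nabla H\|_{L^m(B)}.$$
We use two classical facts.

* For $f\in W^{k,m}(B)$, $k\in\{-1,0,1\}$, the Stokes problem $-\Delta V+\nabla P=f$, $\operatorname{div}V=0$, $V|_{\partial B}=0$, $\int_BP=0$ has a unique solution, and $\|P\|_{W^{k+1,m}}\le C\|f\|_{W^{k,m}}$ [7, Theorem IV.6.1].
* A divergence-free field $f\in H^1(B)$ tangent to $\partial B$ satisfies $\|f\|_{H^1}\le C\|\operatorname{curl}f\|_{L^2}$ [8, Chapter I, §3].

Following [24], put $\Pi_Bf=P$ and $S_Bf=f-\nabla\Pi_Bf$. Then $S_B$ annihilates gradients and $\Pi_BS_B=0$. If $\operatorname{div}f=0$, then $\Pi_Bf$ is harmonic. With constants independent of $B$,
$$\|\Pi_B\operatorname{div}F\|_m\le C\|F\|_m,\qquad N_m(f;B)\le\|S_Bf\|_m\le CN_m(f;B), \tag{2.1}$$
$$R^{-1}\|S_Bf\|_2+\|S_Bf\|_6+\|\nabla S_Bf\|_2\le C\|\operatorname{curl}f\|_2. \tag{2.2}$$
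To get (2.2) for $f\in H^1(B)$, first subtract a gradient, by solving a Neumann problem, so that $f$ becomes divergence-free and tangent to $\partial B$. This does not change $S_Bf$.

Below, $M$ is the Hardy–Littlewood maximal operator in $x$. The next lemma uses the Lipschitz truncation of Acerbi and Fusco [1].

**Lemma 2.1.** $N_3(f;B)^3\le C\|f\|_{L^\infty(B)}N_2(f;B)^2$.

*Proof.* Let $\lambda=\|f\|_\infty>0$, and choose $w=f-\nabla H$ with $\|w\|_2=N_2(f;B)$. The set $Z=\{x\in B:M(w1_B)>\lambda\}$ satisfies $\lambda^2|Z|\le C\|w\|_2^2$.

On $B\setminus Z$ we have $M(1_B\nabla H)\le2\lambda$. Hence, after discarding a null set, $H$ is $C\lambda$-Lipschitz on $B\setminus Z$. Let $\tilde H$ be a $C\lambda$-Lipschitz extension, and put $\tilde w=f-\nabla\tilde H$. Then $|\tilde w|\le C\lambda$, and $\tilde w=w$ a.e. outside $Z$. Therefore $\|\tilde w\|_3^3\le C\lambda\|\tilde w\|_2^2\le C\lambda\|w\|_2^2$. ∎

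In proving Theorem A we may assume that **$(u,p)$ is suitable in a neighbourhood of $\overline{Q_1}$**, and we do so through Section 4. The general case follows by applying the result to $\lambda u(\lambda x,\lambda^2t-\frac{1-\lambda^2}2)$ and letting $\lambda\uparrow1$. This rescaling increases $\mathcal N$ by at most a fixed factor.

Define
$$A(r,t)=N_2(u(t);B_r)^2,\qquad D(r,t)=\|\omega(t)\|^2_{L^2(B_r)},$$
$$\mathcal E(r,t)=\operatorname*{ess\,sup}_{-r^2<\tau<t}A(r,\tau)+\int_{-r^2}^tD(r,\tau)\,d\tau,\qquad \mathcal E(r)=\mathcal E(r,0).$$
We set $\mathcal E(r,t)=0$ for $t\le-r^2$. The function $\mathcal E$ is bounded and nondecreasing in both variables.

By the mean value property, $u-u_\ell=S_{B_R}u-(S_{B_R}u)_\ell$ on $B_{R-\ell}$. So, with $A=A(R,t)$ and $D=D(R,t)$,
$$\|u-u_\ell\|_{L^2(B_{R-\ell})}\le C\min(A^{1/2},\ell D^{1/2}),\qquad \|u-u_\ell\|_{L^6(B_{R-\ell})}\le CD^{1/2}. \tag{2.3}$$

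**The projected equation** (compare [4, 24]). For a ball $B\subset B_1$, put $H=\Pi_Bu$, $b=\nabla H$ and $v=u-b$. By (1.1), $\partial_tu\in L^{3/2}_tW^{-1,3/2}(B)$. Hence $\partial_tH\in L^{3/2}$.

Since $H$ is harmonic, $b$ belongs to $W^{1,3/2}_tC^k_x$ on compact subsets of $B$, for every $k$. In particular $b$ is continuous. It solves (1.1) with pressure $-\partial_tH-|b|^2/2$. Set
$$\pi=p+\partial_tH+|b|^2/2,\qquad F=v\otimes u+u\otimes v-v\otimes v.$$
Subtract the two equations, and apply $\Pi_B$ using $\Pi_Bv=0$. This gives
$$\partial_tv=\operatorname{div}(\nabla v-F)-\nabla\pi,\qquad \pi-\bar\pi(t)=\Pi_B\operatorname{div}(\nabla v-F), \tag{2.4}$$
where $\bar\pi$ is the mean over $B$.

The field $b$ satisfies the local energy equality. For a smooth cutoff $\phi$, the field $\phi b$ is an admissible test function in (1.1). Expanding $|u-b|^2$ therefore gives the usual relative energy inequality
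$$\partial_t|v|^2-\Delta|v|^2+2|\nabla v|^2+\operatorname{div}\big(|v|^2u+2(\pi-\bar\pi)v\big)+2v\cdot(v\cdot\nabla)b\le0. \tag{2.5}$$

In the next lemma it is essential that the cubic terms carry exactly one factor $1/h$.

**Lemma 2.2.** *Let $0<r<R\le1$, $h=(R-r)/3$ and $w=u-u_h$. For $-R^2<t\le0$,*
$$\mathcal E(r,t)\le C\int_{-R^2}^t\left[\frac A{h^2}+\frac{(AD)^{1/2}}h+\frac{\|w\|^3_{L^3(B_{R-h})}+\|u_h\|_{L^\infty(B_{R-h})}A}{h}\right]d\tau, \tag{2.6}$$
*where $A=A(R,\tau)$ and $D=D(R,\tau)$.*

*Proof.* Use the decomposition above with $B=B_{R-h}$, and take all norms over $B$. Put $T=\|w\|_3^3+\|u_h\|_\infty A$.

By (2.1) and (2.2), $\|v\|_2^2\le CA$ and $\|\nabla v\|_2^2\le CD$. Mollification preserves gradients, so $N_2(u_h;B)^2\le A$. Lemma 2.1 gives
$$\|v\|_3^3\le C\|w\|_3^3+CN_3(u_h;B)^3\le CT.$$
Writing $u=w+u_h$, we deduce $\int_B|v|^2|u|\le CT$.

Split $F=F_1+F_2$, where $F_2=v\otimes u_h+u_h\otimes v$. By (2.4) and (2.1),
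$$\int_B|\pi-\bar\pi||v|\le C(\|\nabla v\|_2+\|F_2\|_2)\|v\|_2+C\|F_1\|_{3/2}\|v\|_3\le C(AD)^{1/2}+CT.$$

On $B_{R-2h}$ we have $\nabla b=(\nabla\varrho_h)*b$, and $b=(w-v)+u_h$. Hence
$$\int_{B_{R-2h}}|v|^2|\nabla b|\le\frac Ch\big(\|v\|_3^2\|w-v\|_3+\|v\|_2^2\|u_h\|_\infty\big)\le\frac{CT}h.$$

Now test (2.5) with a cutoff $\phi$ that equals $1$ on $Q_r$, is supported in $B_{R-2h}\times(-R^2,0]$, and satisfies $|\nabla\phi|^2+|\nabla^2\phi|+|\partial_t\phi|\le Ch^{-2}$. Since $A(r,\tau)\le\int_{B_r}|v|^2$ and $|\omega|^2\le2|\nabla v|^2$, we obtain (2.6). ∎

## 3. The borderline energy bound

**Proposition 3.1.** *In each case of Theorem A, for every $\delta>0$ there is $\varepsilon>0$ such that $\mathcal N(u)\le\varepsilon$ implies*
$$\mathcal E(7/8)^{1/2}+\|u\|_{L^1(Q_{3/4})}\le\delta.$$

By (2.3) with $\ell=1/8$, we have $\|u\|_{L^1(Q_{3/4})}\le C\mathcal E(7/8)^{1/2}+C\varepsilon$. So it suffices to make $\mathcal E(7/8)$ small.

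### Case (a)

Let $g(t)=\|u(t)\|_{L^\infty(B_1)}$. In (2.6) we have
$$\|w\|_3^3+\|u_h\|_\infty A\le CgA.$$
Also $A\le CgA^{1/2}$, so $\int_{-R^2}^tA\le C\varepsilon\,\mathcal E(R,t)^{1/2}$. Young's inequality then gives
$$\mathcal E(r,t)\le\frac1{64}\mathcal E(R,t)+\frac{C\varepsilon^2}{(R-r)^4}+\frac C{R-r}\int_{-1}^tg(\tau)\mathcal E(R,\tau)\,d\tau. \tag{3.1}$$

We use a shrinking domain, as in the abstract Cauchy–Kovalevskaya theorem [18]. For a constant $K$ to be chosen, put
$$\rho(t)=1-K\int_{-1}^tg,\qquad \Lambda=\sup_{-1<t\le0,\ 0<r<\rho(t)}(\rho(t)-r)^4\mathcal E(r,t)<\infty.$$
Given such $r$ and $t$, let $d=\rho(t)-r$ and $R=r+d/2$. Since $\rho'=-Kg$,
$$\int_{-1}^tg(\tau)\mathcal E(R,\tau)\,d\tau\le\Lambda\int_{-1}^t\frac{g(\tau)\,d\tau}{(\rho(\tau)-R)^4}\le\frac{8\Lambda}{3Kd^3}.$$
Multiplying (3.1) by $d^4$ gives $\Lambda\le\Lambda/4+C\varepsilon^2+C_1\Lambda/K$, with $C$ and $C_1$ independent of $K$.

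Take $K=4C_1$. Then $\Lambda\le C\varepsilon^2$. If $K\varepsilon\le1/16$, then $\rho(0)\ge15/16$, and so $\mathcal E(7/8)\le C\varepsilon^2$.

### Cases (b), (c) and (d)

Put $a=3/q$ in case (b), and $(s,a)=(5/2,6/5)$ in case (c). In all three cases $0<a<2$, and $g(t)=[u(t)]_{-a}$ satisfies $\|g\|_{L^s}\le C\varepsilon$.

Fix an integer $J\ge0$ and assume $\varepsilon^2\le2^{-J}$. We show that $\mathcal E(7/8)\le2^{-J}$ if $\varepsilon$ is small enough.

**Step 1: the lower order terms.** Let $R=r+3h$ and $R+h\le1$. Let $E\ge\max(\mathcal E(R+h),\varepsilon^2)$, and put $\mu=(\varepsilon^2/E)^{1/6}\le1$. By (2.3), for $0<\ell\le h$,
$$A(R,t)^{1/2}\le\|u(t)\|_{L^2(B_R)}\le C\ell D(R+h,t)^{1/2}+C\ell^{-2}g(t).$$
Take $\ell=h\mu$, integrate in time, and use $A\le E$. This yields
$$\int_{-R^2}^0A(R,t)\,dt\le Ch^{-2}\mu E.$$
Consequently, with $s'=s/(s-1)$,
$$\int(AD)^{1/2}\le Ch^{-1}\mu^{1/2}E,\qquad \int\|u_h\|_\infty A\le h^{-2}\|g\|_{L^s}\|A\|_{L^{s'}}\le Ch^{-4}\mu^{1/s'}E.$$
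Put $\eta=\frac16\min(\frac12,\frac1{s'})$. Lemma 2.2 now gives
$$\mathcal E(r)\le C_0h^{-5}\Big(\frac{\varepsilon^2}E\Big)^\eta E+\frac{C_0}h\int_{-R^2}^0\int_{B_{R-h}}|w|^3. \tag{3.2}$$

**Step 2: the cubic term is summable over energy levels.** We construct numbers $\gamma_j\ge0$, $j\ge-J$, which depend on $u$ but not on $R$ or $h$, such that
$$\mathcal E(R)\le2^j\ \Longrightarrow\ \int_{-R^2}^0\int_{B_{R-h}}|w|^3\le2^j\gamma_j,\qquad\qquad \sum_{j\ge-J}\gamma_j\le C_J\varepsilon^\kappa. \tag{3.3}$$
Here $\kappa>0$ depends only on the exponents. Write $E=2^j$ and assume $\mathcal E(R)\le E$.

*Case (c).* We have $|w|\le U:=CM(u1_{Q_1})$. The operator $M$ is bounded on $L^{5/2,1}(\mathbb R^4)$ by interpolation. So $m(\lambda)=|\{U>\lambda\}|$ satisfies $\int_0^\infty m^{2/5}d\lambda\le C\varepsilon$.

By (2.3), $\iint|w|^{10/3}\le CE^{5/3}$. The layer cake formula therefore allows us to take
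$$\gamma_j=C\int_0^\infty\min\big(2^{-j}\lambda^2m(\lambda),\ 2^{2j/3}\lambda^{-4/3}\big)\,d\lambda.$$
Since $\sum_{j\in\mathbb Z}\min(2^{-j}X,2^{2j/3}Y)\le CX^{2/5}Y^{3/5}$, we get
$$\sum_j\gamma_j\le C\int_0^\infty m^{2/5}d\lambda\le C\varepsilon.$$

*Case (b).* Suppose $\alpha_1,\alpha_2,\alpha_3>0$ have sum $3$ and satisfy $\alpha_1/q+\alpha_2/2+\alpha_3/6=1$. Then
$$\|w\|_3^3\le C\|w\|_{L^{q,\infty}}^{\alpha_1}\|w\|_2^{\alpha_2}\|w\|_6^{\alpha_3}. \tag{3.4}$$
To see this, take geometric means of the three Chebyshev bounds, with weights $(\alpha_1/q,\ \alpha_2/2\pm\vartheta,\ \alpha_3/6\mp\vartheta)$ for a small $\vartheta>0$. This bounds $\lambda^3|\{|w|>\lambda\}|$ by the product in (3.4) times $\min(\lambda/\lambda_0,\lambda_0/\lambda)^{4\vartheta}$, for some $\lambda_0$. Then integrate in $d\lambda/\lambda$.

The constraints give $\alpha_3=3/q+(\alpha_1-1)(3/q-3/2)$. At $\alpha_1=1$ we have $\alpha_3=3/q\in(0,2)$ and $\alpha_2=2-3/q>0$. These conditions persist for $\alpha_1=1\pm2\sigma$, with a small fixed $\sigma>0$.

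For $k\in\mathbb Z$, let $T_k=\{t:2^k<\|u(t)\|_{L^{q,\infty}(B_1)}\le2^{k+1}\}$. Discard those $k$ with $|T_k|=0$, and put
$$\delta_k=2^k|T_k|^{1/s},\qquad \Lambda_k=4^k|T_k|^{3/2-3/q}.$$
Then $\sum_k\delta_k\le C\varepsilon$. On $T_k$ we have $\|w\|_{L^{q,\infty}}\le C2^k$. By (3.4), (2.3) and Hölder's inequality,
$$\int_{T_k\cap(-R^2,0)}\|w\|_3^3\,dt\le C2^{k\alpha_1}|T_k|^{1-\alpha_3/2}E^{(3-\alpha_1)/2}=CE\,\delta_k\Big(\frac{\Lambda_k}E\Big)^{(\alpha_1-1)/2}.$$
Using both values of $\alpha_1$, we may take
$$\gamma_j=C\sum_k\delta_k\min(\Lambda_k2^{-j},\,2^j/\Lambda_k)^\sigma.$$
Summing first in $j$ gives $\sum_j\gamma_j\le C\sum_k\delta_k\le C\varepsilon$.

*Case (d).* We use Hedberg's pointwise method [13]. Let $m_0=M(1_{B_R}S_{B_R}u)$ and $m_1=M(1_{B_R}\nabla S_{B_R}u)$. Then $\|m_0\|_2^2\le CA$ and $\|m_1\|_2^2\le CD$.

For $\ell\le h$, we have $|u-u_\ell|\le C\min(m_0,\ell m_1)$ and $|u_\ell-u_h|\le2g\ell^{-a}$ a.e. on $B_{R-h}$. Hence
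$$|w|\le C\min(m_0,\ell m_1)+2g\ell^{-a}\qquad\text{for all }\ell>0.$$
For $\ell>h$ this follows from the bound on $u-u_h$ alone.

Bound the minimum by $m_0^{1-a/2}(\ell m_1)^{a/2}$, or by $\ell m_1$, and optimize in $\ell$. With $\nu=3a/(2+2a)<1$, this gives
$$|w|^3\le Cg\,m_0^{2-a}m_1^a\qquad\text{and}\qquad |w|^3\le Cg^{3s(1-\nu)}m_1^{2\nu}.$$
Therefore
$$\|w\|_3^3\le C\min\big(gA^{1/s}D^{1/s'},\ g^{3s(1-\nu)}D^\nu\big).$$
Use the first bound at times when $g>E^{1/(4s)}$, and the second at the other times. By Hölder's inequality we may take
$$\gamma_j=C\varepsilon(1+j_+)^{-\beta}+C(\varepsilon^s2^{-j/2})^{1-\nu}.$$
This proves (3.3), because $\beta>1$.

**Step 3: descent through the levels.** Set
$$h_j=4C_0\gamma_j+(4C_0)^{1/5}(\varepsilon^22^{-j})^{\eta/5}.$$
For $\varepsilon$ small, depending only on $J$ and the exponents, we have $4\sum_{j\ge-J}h_j\le1/8$. By (3.2) and (3.3), for $7/8\le\rho\le1$ and $j\ge-J$,
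$$\mathcal E(\rho)\le2^j\quad\Longrightarrow\quad\mathcal E(\rho-4h_j)\le2^{j-1}.$$
Start from $\rho=1$ and any $j\ge-J$ with $\mathcal E(1)\le2^j$. After finitely many steps we reach $\mathcal E(7/8)\le2^{-J}$. This proves Proposition 3.1. ∎

## 4. From small energy to boundedness

In case (a), the harmonic part of $u$ is small only in $L^1$ in time. We therefore prove a regularity criterion adapted to this situation. The compactness argument follows the pattern of [16].

**Lemma 4.1.** *There are absolute constants $\theta\in(0,1/8)$ and $\varepsilon_0>0$ such that*
$$\mathcal E(1)^{1/2}+\|u\|_{L^1(Q_1)}\le\varepsilon_0\quad\Longrightarrow\quad\mathcal E(\theta)\le\theta^4\mathcal E(1).$$

*Proof.* Let $E=\mathcal E(1)$. In (2.6), use $\|w\|_3^3\le C(AD)^{3/4}$ and $\|u_h\|_\infty\le Ch^{-3}\|u\|_{L^1(B_1)}$. For $\theta\le r<R\le2\theta$ this gives
$$\mathcal E(r)\le\tfrac12\mathcal E(R)+\frac C{(R-r)^2}\int_{-4\theta^2}^0A(2\theta,t)\,dt+\frac{C\varepsilon_0E}{(R-r)^4}.$$
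The standard iteration lemma [9, Lemma 6.1] removes the first term on the right:
$$\mathcal E(\theta)\le C\theta^{-2}\int_{-4\theta^2}^0A(2\theta,t)\,dt+C\theta^{-4}\varepsilon_0E. \tag{4.1}$$

Fix $\theta$, and suppose that the implication fails for solutions $u^n$ with $\varepsilon_0=1/n$. Their energies $E_n$ are then positive. Let $v^n=S_{B_{1/2}}u^n$ and $V^n=E_n^{-1/2}v^n$. The sequence $V^n$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x(Q_{1/2})$.

Split $u^n=(u^n-u^n_{1/2})+u^n_{1/2}$ and use (2.2) and (2.3). The tensor in (2.4) satisfies
$$\|F^n\|_{L^1_tL^{3/2}_x(Q_{1/2})}\le CE_n+CE_n^{1/2}\|u^n\|_{L^1(Q_1)}\le CE_n^{1/2}/n.$$
By (2.4), $\partial_tV^n$ is bounded in $L^1_tW^{-1,3/2}_x$. The Aubin–Lions–Simon lemma [20, Corollary 4] gives a subsequence converging strongly in $L^2(Q_{1/2})$ to some $V$.

Taking the curl of (2.4), we see that $\operatorname{curl}V$ solves the heat equation. Its $L^2(Q_{1/2})$ norm is at most $1$, so $|\operatorname{curl}V|\le C$ in $Q_{1/4}$. By (2.2),
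$$\lim_nE_n^{-1}\int_{-4\theta^2}^0A_n(2\theta,t)\,dt=\int_{-4\theta^2}^0N_2(V;B_{2\theta})^2dt\le C\theta^2\iint_{Q_{2\theta}}|\operatorname{curl}V|^2\le C\theta^7.$$
Now (4.1) gives $\theta^4\le C_2\theta^5$, with $C_2$ absolute. This is a contradiction if $\theta<1/C_2$. ∎

**Proposition 4.2.** *There is an absolute $\delta_0>0$ with the following property. If $0<\delta\le\delta_0$ and $\mathcal E(3/4)^{1/2}+\|u\|_{L^1(Q_{3/4})}\le\delta$, then $|u-u_{1/4}|\le C\delta$ a.e. in $Q_{1/2}$.*

*Proof.* Write $u=v+b$ with $v=S_{B_{3/4}}u$. Then $\|v\|_{L^\infty_tL^2_x(Q_{3/4})}\le C\delta$, and hence $\|b\|_{L^1(Q_{3/4})}\le C\delta$. Since $b$ is harmonic,
$$\int_{-9/16}^0\|b(t)\|_{C^1(\overline{B_{2/3}})}\,dt\le C\delta.$$

Fix $(x_0,t_0)\in Q_{1/2}$ and let $r_0=1/12$. We pass to a moving frame, as in [21]. The solution of $Y'(t)=b(Y(t),t_0+t)$, $Y(0)=x_0$, is $C^1$ and stays within $C\delta$ of $x_0$ on $[-r_0^2,0]$. Approximate it in $C^1$ by a smooth curve $X$ with
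$$X(0)=x_0,\qquad |X-x_0|\le r_0,\qquad |X'(t)-b(X(t),t_0+t)|\le\delta.$$
The pair
$$\tilde u(x,t)=u(x+X(t),t_0+t)-X'(t),\qquad \tilde p(x,t)=p(x+X(t),t_0+t)+x\cdot X''(t)$$
is suitable near $\overline{Q_{r_0}}$. Constants are gradients, so its energy satisfies $\tilde{\mathcal E}(r_0)\le\delta^2$.

The harmonic field $b^0(x,t)=b(x+X(t),t_0+t)-X'(t)$ satisfies
$$|b^0(x,t)|\le\delta+|x|L(t),\qquad \int_{-r_0^2}^0L\,dt\le C\delta. \tag{4.2}$$
Let $r_k=\theta^kr_0$, and let $b^k=\nabla\Pi_{B_{r_k}}\tilde u$ for $k\ge1$. We prove by induction that
$$\tilde{\mathcal E}(r_k)\le\theta^{4k}\delta^2. \tag{4.3}$$

Assume (4.3) up to index $k$. Write $\langle f\rangle_i$ for the mean of $|f|$ over $B_{r_i}$. For $i\le k$ and a.e. $t\in(-r_k^2,0)$, (2.1) gives
$$\langle\tilde u-b^i\rangle_i\le Cr_i^{-3/2}\theta^{2i}\delta\le C\theta^{i/2}\delta.$$
For $i=0$ this follows from the bound on $v$. The function $|b^i-b^{i-1}|$ is subharmonic, so for $1\le i\le k$,
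$$\langle b^i-b^{i-1}\rangle_k\le\langle b^i-b^{i-1}\rangle_i\le C\theta^{i/2}\delta.$$
Summing in $i$, we get
$$\langle\tilde u-b^0\rangle_k\le C\delta\quad\text{for a.e. }t\in(-r_k^2,0), \tag{4.4}$$
with $C$ independent of $k$. Together with (4.2), this gives
$$r_k^{-4}\|\tilde u\|_{L^1(Q_{r_k})}\le Cr_k^{-1}\int_{-r_k^2}^0(\delta+r_kL)\,dt\le C\delta.$$
Also $r_k^{-1}\tilde{\mathcal E}(r_k)\le C\delta^2$. If $\delta_0$ is small, Lemma 4.1 applies to $r_k\tilde u(r_kx,r_k^2t)$ and yields (4.3) for $k+1$.

Thus (4.4) holds for all $k$. It bounds by $C\delta$ the mean of $|v|$ over the set $\{(x+X(t),t_0+t):(x,t)\in Q_{r_k}\}$. This set has measure $|Q_{r_k}|$, and for large $k$ it lies in $(x_0,t_0)+Q_{2r_k}$. Hence $|v(x_0,t_0)|\le C\delta$ at every parabolic Lebesgue point of $v$ in $Q_{1/2}$.

Finally, in $Q_{1/2}$ we have $u-u_{1/4}=v-v_{1/4}$ and $|v_{1/4}|\le C\delta$. ∎

Theorem A follows from Propositions 3.1 and 4.2. ∎

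## 5. Proof of Theorem B

In this section $(r,\theta,z)$ are cylindrical coordinates. Spatial integrals are over $\mathbb R^3$ unless indicated. For an axisymmetric function $\zeta$, let
$$\mathcal U[\zeta]=\operatorname{curl}(-\Delta)^{-1}(r\zeta e_\theta)$$
be the velocity with vorticity $r\zeta e_\theta$. In the next two lemmas $\zeta$ is smooth, rapidly decreasing and nonnegative.

### 5.1 Two kinematic lemmas

The case $q=\infty$ of the first lemma is a form of an inequality of Feng and Šverák [6].

**Lemma 5.1.** *If $\zeta\le1$ and $\int(1+r^2)\zeta\,dx\le1$, then $\|\mathcal U[\zeta]\|_q\le C_q$ for $1<q\le\infty$.*

*Proof.* Write $\mathcal U[\zeta]=\int W_{\rho,z'}\,d\mu$. Here $d\mu=\rho\,\zeta(\rho,z')\,d\rho\,dz'$, and $W_{\rho,z'}$ is the velocity of the circular filament $\{r=\rho,\ z=z'\}$ with unit circulation. We have $\int(1+\rho^2)\,d\mu\le1$.

Let $d$ be the distance from $x$ to the filament. The Biot–Savart law gives $|W_{\rho,z'}(x)|\le C\min(d^{-1},\rho^2d^{-3})$. The second bound uses that the tangent vector of a closed curve has mean zero. For $1<q<2$ it follows that
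$$\|W_{\rho,z'}\|_q=C_q\rho^{3/q-1}\le C_q(1+\rho^2).$$
Minkowski's inequality proves the lemma for these $q$.

For $q=\infty$, fix $x$. Where $d<1/(1+r)$ we have $\rho\zeta\le1+r$, so this region contributes at most $C$. Elsewhere $d^{-1}\le2+\rho$, which also gives a bounded contribution. The remaining exponents follow by interpolation. ∎

**Lemma 5.2.** *The field $u=\mathcal U[\zeta]$ satisfies*
$$\int\big(2(u^z)^2-(u^r)^2\big)\,dx\ge\frac12\int|u|^2dx.$$

*Proof.* Since $u$ has no swirl, the claim is equivalent to $\int((u^z)^2-(u^r)^2)\ge0$.

Let $\omega=r\zeta e_\theta$ and $\mathcal A=(-\Delta)^{-1}\omega$. Then $\|u\|_2=\|\nabla\mathcal A\|_2$ and $\|u^r\|_2=\|\partial_z\mathcal A\|_2$. The Fourier multiplier $|k|^{-2}-2k_3^2|k|^{-4}$ has kernel
$$\frac1{4\pi|x|}-\frac1{4\pi}\partial_3^2|x|=\frac{x_3^2}{4\pi|x|^3}.$$
Therefore
$$\int\big((u^z)^2-(u^r)^2\big)=\frac1{4\pi}\iint\frac{(x_3-y_3)^2}{|x-y|^3}\,|\omega(x)||\omega(y)|\cos\vartheta\,dx\,dy,$$
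where $\vartheta$ is the difference of the azimuthal angles of $x$ and $y$. With the other coordinates fixed, $|x-y|^{-3}$ is increasing in $\cos\vartheta$. Pairing $\vartheta$ with $\pi-\vartheta$ shows that the integral is nonnegative. ∎

### 5.2 The construction

Fix a radially nonincreasing $G\in C_c^\infty(B_1)$ with $\int G=1$. Then $\operatorname{curl}(Ge_3)=r\Gamma e_\theta$, where $\Gamma=-r^{-1}\partial_rG$ is smooth and nonnegative, and $\int r^2\Gamma=2$. Fix also $0\le\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$.

An absolute constant $c_0\in(0,1]$ will be fixed in Step 2 below. We choose lengths $\ell_n$ successively, each sufficiently small in terms of the earlier ones. In particular we require $\ell_1\le1/4$, $\ell_{n+1}\le\ell_n/2$ and $\ell_n^2\le c_0/2$. Put
$$t_1=0,\qquad t_{n+1}=t_n+c_0\ell_n^2,\qquad J_n=[t_n,t_{n+1}],\qquad T=\lim_n t_n.$$
Then $T-t_n\le2\ell_n^2$. Define
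$$f=\sum_n\varphi_n(t)\,G(x/\ell_n)\,e_3,\qquad \varphi_n(t)=n\ell_n^{-6}\varphi\Big(\frac{t-t_n}{\ell_n^4}\Big).$$

Let $u$ solve the Navier–Stokes equations in $\mathbb R^3$ with force $f$, with $u=0$ for $t\le0$. On each interval $[0,T']$ with $T'<T$, the force is smooth, compactly supported and axisymmetric without swirl. By the global regularity theorem of Ladyzhenskaya and Ukhovskii–Yudovich (see [15]), $u$ is smooth, is axisymmetric without swirl, and belongs to $C([0,T'];H^k)$ for all $k$. The solution up to time $t_{n+1}$ depends only on $\ell_1,\dots,\ell_n$.

Write $\omega=r\xi e_\theta$. Then $\xi=\sum_k\xi_k$, where $\xi_k$ vanishes for $t\le t_k$ and solves
$$\partial_t\xi_k+u\cdot\nabla\xi_k=\mathcal L\xi_k+\sigma_k,\qquad \mathcal L=\partial_r^2+\tfrac3r\partial_r+\partial_z^2,\qquad \sigma_k=\varphi_k\ell_k^{-2}\Gamma(x/\ell_k).$$
This is a heat equation on $\mathbb R^4\times\mathbb R$ with a smooth drift, bounded on each $[0,T']$. So $\xi_k$ is smooth and rapidly decreasing, and the maximum principle applies. Moreover $\int\mathcal L\xi_k\,dx=-4\pi\int\xi_k|_{r=0}\,dz\le0$. Hence, for all $t<T$,
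$$0\le\xi_k\le Ck\ell_k^{-4},\qquad \int\xi_k\,dx\le Ck\ell_k^{-1}. \tag{5.1}$$

The operator $\mathcal L$ is symmetric with respect to $r^2dx$. So for $\psi=1$, or for axisymmetric $\psi\in C_c^\infty$,
$$\frac d{dt}\int r^2\psi\,\xi_k=\int\xi_k\big(u\cdot\nabla(r^2\psi)+r^2\mathcal L\psi\big)+\int r^2\psi\,\sigma_k. \tag{5.2}$$
Let $I_k=\int r^2\xi_k$. Since $\int ru^r\xi=\int(u\times\omega)\cdot e_3=0$, the total impulse $\sum_kI_k$ is nondecreasing, and it grows by exactly $2n\ell_n$ on $J_n$.

### 5.3 The $n$-th stage

Write $\ell=\ell_n$. Constants in $O(\cdot)$ may depend on $n$ and on $\ell_1,\dots,\ell_{n-1}$, but not on $\ell$. The constants $C$, $c$ and $c_i$ are absolute.

**Step 1: the old vorticity is negligible.** Since $\frac d{dt}\|u\|_2\le\|f\|_2$, we have $\|u\|_2=O(\ell^{-1/2})$ on $J_n$. For $k<n$, (5.1) and the bound on the total impulse give $\|(1+r)\xi_k\|_2=O(1)$. By (5.2), for each fixed $\psi$,
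$$\operatorname*{osc}_{J_n}\int r^2\psi\,\xi_k=O(\ell^{3/2})\qquad(k<n). \tag{5.3}$$
Taking $\psi=1$, we get $I_n\le2n\ell+O(\ell^{3/2})$ on $J_n$.

Choose $\ell$ so small that $I_n\le\frac52n\ell$ on $J_n$, and that $\operatorname{osc}_{J_n}I_k\le2^{-n}k\ell_k$ for all $k<n$. As this is done at every stage,
$$I_k(t)\le3k\ell_k\qquad\text{for all }k\text{ and all }t<T. \tag{5.4}$$
For small $\ell$ we also have, on $J_n$,
$$\|\omega\|_2\le(\|\xi_n\|_\infty I_n)^{1/2}+O(1)\le Cn\ell^{-3/2}. \tag{5.5}$$

**Step 2: the energy stays large.** The field $Ge_3$ is not a gradient. So there is a divergence-free $W\in C_c^\infty$ with $\int Ge_3\cdot W=1$. Put $t_n'=t_n+\ell^4$, and test the equation with $W(x/\ell)$ on $[t_n,t_n']$.

The force contributes $n\ell$. The initial value contributes $O(\ell^{3/2})$. The nonlinear and viscous terms contribute $O(\ell^2)$. Since $\|W(\cdot/\ell)\|_2=C\ell^{3/2}$, for small $\ell$ we obtain
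$$\|u(t_n')\|_2^2\ge2c_1n^2/\ell.$$

On $J_n'=[t_n',t_{n+1}]$ there is no force. By (5.5), $\|u\|_2^2$ decreases there by at most $Cc_0n^2/\ell$. Neither $C$ nor $c_1$ depends on $c_0$, so we may fix $c_0$ with $Cc_0\le c_1$. Then
$$\|u(t)\|_2^2\ge c_1n^2/\ell\qquad\text{on }J_n'. \tag{5.6}$$

**Step 3: the energy travels far.** We localize the classical impulse-weighted centroid of a vortex ring (see [19]). Let $R=c_2n$ with $c_2=c_0c_1/100$. Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put
$$\psi=z\,\chi(|x|/R),\qquad X=\operatorname{curl}(\psi\,re_\theta),\qquad V(t)=\int u\cdot X=\int r^2\psi\,\xi.$$
The field $X$ is divergence-free and compactly supported. It equals $(-x_1,-x_2,2x_3)$ on $B_R$, and $|\nabla X|\le C$ independently of $R$.

On $J_n'$, Lemma 5.2 and (5.6) give
$$V'=\int u\otimes u:\nabla X+\int u\cdot\Delta X\ge\frac{c_1n^2}{2\ell}-C\int_{|x|>R}|u|^2-O(\ell^{-1/2}).$$
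On the other hand, $|\psi|\le2R$. So (5.3) and (5.4) give
$$V(t_{n+1})-V(t_n')\le12Rn\ell+O(\ell^{3/2}).$$
We have $c_0\ell^2/2\le|J_n'|\le\ell^2$ and $12c_2<c_0c_1/4$. Integrating over $J_n'$ and taking $\ell$ small, we conclude that
$$\max_{t\in J_n}\int_{|x|>c_2n}|u(x,t)|^2dx\ge c\,n^2/\ell_n. \tag{5.7}$$

### 5.4 Smallness

By (5.1), (5.4) and Lemma 5.1 after rescaling, $\|\mathcal U[\xi_k(t)]\|_q\le C_qk\ell_k^{3/q-2}$ for $q>1$. This field vanishes for $t\le t_k$, and $T-t_k\le2\ell_k^2$. Hence
$$\|u\|_{L^s(0,T;L^q(\mathbb R^3))}\le C_q\sum_kk\,\ell_k^{2/s+3/q-2}. \tag{5.8}$$
For any finite list of pairs with $q>1$ and $2/s+3/q>2$, the right side is as small as we wish once the $\ell_k$ are small enough. By Hölder's inequality, this also covers $q=1$ on unit balls, and in particular the $L^\infty_tL^1_x$ norm.

For the pressure we may assume $m>1$. In terms of Riesz transforms,
$$p=R_iR_j(u^iu^j)+\Delta^{-1}\operatorname{div}f.$$
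The first term is small in $L^m$ by (5.8) with $s=q=2m<5/2$. On $|x|\ge1/2$, the second term is bounded by $C\sum_n\varphi_n(t)\ell_n^3$. The $L^m_t$ norm of this sum is at most $C\sum_nn\ell_n^{4/m-3}$, which can also be made small.

For $\Psi$, note that $\|u\|_{5/2}\le Cn\ell_n^{-4/5}+O(1)$ on $J_n$. So $\int_{J_n}\int|u|^{5/2}\le Cn^{5/2}$ when $\ell_n$ is small. For each $\eta>0$ we have $\Psi(\lambda)\le\eta\lambda^{5/2}+C_\eta$. Hence, for every unit ball $B$,
$$\int_{J_n}\int_B\Psi(|u|)\le C\eta n^{5/2}+CC_\eta\ell_n^2.$$
Choosing first $\eta$ and then $\ell_n$, we make this at most $2^{-n-2}\varepsilon$.

Each stage imposes only finitely many upper bounds on $\ell_n$, so all the requirements are compatible. The smallness asserted in Theorem B therefore holds on $B_1(x_*)\times(T-1,T)$ for every $x_*$ with $|x_*|=2$.

### 5.5 Unboundedness

Suppose that $u$ is bounded in some backward cylinder at $(x_*,T)$ for every $x_*$ with $|x_*|=2$. By compactness, and by smoothness before time $T$, $u$ is then bounded on $\Sigma\times(0,T)$ for some thin shell $\Sigma$ around this sphere.

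Let $\phi\ge0$ be smooth, equal to $0$ on the inner side of the shell and to $1$ on the outer side. The force vanishes on the support of $\phi$. The energy identity gives
$$\int\phi|u(t)|^2\le C\int_0^T\!\!\int_\Sigma\big(|u|^2+|u|^3+|p||u|\big)<\infty$$
uniformly in $t<T$, because $p\in L^1(\Sigma\times(0,T))$. This contradicts (5.7) for large $n$.

So there is a point $x_*$ with $|x_*|=2$ such that $u$ is unbounded in every backward cylinder at $(x_*,T)$. The force vanishes on $\overline{B_1(x_*)}$, and $T\le1/8$. Translating $(x_*,T)$ to the origin proves Theorem B. ∎

## References

[1] E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations, *Arch. Rational Mech. Anal.* 86 (1984).

[3] L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier–Stokes equations, *Comm. Pure Appl. Math.* 35 (1982).

[4] D. Chae, J. Wolf, On the Liouville type theorems for self-similar solutions to the Navier–Stokes equations, arXiv:1609.06962.

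[5] H. Dong, K. Wang, Boundary ε-regularity criteria for the 3D Navier–Stokes equations, arXiv:1812.09973.

[6] H. Feng, V. Šverák, On the Cauchy problem for axi-symmetric vortex rings, *Arch. Ration. Mech. Anal.* 215 (2015).

[7] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.

[8] V. Girault, P.-A. Raviart, *Finite Element Methods for Navier–Stokes Equations*, Springer, 1986.

[9] E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.

[10] C. Guevara, N. C. Phuc, Local energy bounds and ε-regularity criteria for the 3D Navier–Stokes system, *Calc. Var. PDE* 56 (2017); arXiv:1702.00449.

[11] S. Gustafson, K. Kang, T.-P. Tsai, Interior regularity criteria for suitable weak solutions of the Navier–Stokes equations, *Comm. Math. Phys.* 273 (2007).

[12] C. He, Y. Wang, D. Zhou, New ε-regularity criteria of suitable weak solutions of the 3D Navier–Stokes equations at one scale, arXiv:1709.01382.

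[13] L. I. Hedberg, On certain convolution inequalities, *Proc. Amer. Math. Soc.* 36 (1972).

[14] H. Kwon, The role of the pressure in the regularity theory for the Navier–Stokes equations, arXiv:2104.03160.

[15] S. Leonardi, J. Málek, J. Nečas, M. Pokorný, On axially symmetric flows in $\mathbb R^3$, *Z. Anal. Anwendungen* 18 (1999).

[16] F.-H. Lin, A new proof of the Caffarelli–Kohn–Nirenberg theorem, *Comm. Pure Appl. Math.* 51 (1998).

[17] Y. Lu, R. Chi, W. Ren, An ε-regularity criterion at one scale for 3-D Navier–Stokes equations and improved upper bound on the box dimension of the interior singular set, arXiv:2610.17569.

[18] T. Nishida, A note on a theorem of Nirenberg, *J. Differential Geom.* 12 (1977).

[19] P. G. Saffman, *Vortex Dynamics*, Cambridge University Press, 1992.

[20] J. Simon, Compact sets in the space $L^p(0,T;B)$, *Ann. Mat. Pura Appl.* 146 (1987).

[21] A. Vasseur, Higher derivatives estimate for the 3D Navier–Stokes equation, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 27 (2010).

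[22] Y. Wang, W. Wei, H. Yu, ε-regularity criteria in Lorentz spaces to the 3D Navier–Stokes equations, arXiv:1909.09957.

[23] Y. Wang, G. Wu, D. Zhou, A regularity criterion at one scale without pressure for suitable weak solutions to the Navier–Stokes equations, arXiv:1811.09927.

[24] J. Wolf, On the local regularity of suitable weak solutions to the generalized Navier–Stokes equations, *Ann. Univ. Ferrara* 61 (2015).
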